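# Quantifying the Wasserstein distance between covariance operators: pivotal inference and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract**

Covariance operators of functional data are commonly compared in the Procrustes metric, which is the Wasserstein distance between the corresponding Gaussian processes. Limit laws for estimates of this distance are known for matrices. They rest on a differentiability property that fails in infinite dimensions. In this paper we determine when root-$n$ inference for the distance between operators $A$ and $B$ is possible. The answer depends on the singular values $s_j$ of $A^{1/2}B^{1/2}$. For two independent, weakly dependent time series, the plug-in estimator obeys a central limit theorem centred at the true value if and only if $s_j=o(j^{-3/2})$. Under this condition we prove an invariance principle and derive self-normalized confidence intervals, without projection or regularization. For Gaussian samples we then construct a bias-corrected estimator which adaptively attains the minimax rate. For $s_j\lesssim j^{-\alpha}$ this rate is $n^{-1/2}+n^{1-\alpha}(\log n)^{1/\alpha-1}$. The corrected estimator gives pivotal intervals at the critical exponent $\alpha=3/2$, where the plug-in estimator fails. Below this exponent no estimator is uniformly root-$n$ consistent.

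## 1 Introduction

Populations of random curves or surfaces often differ mainly in their second order structure. To measure such differences, Pigoli et al. (2014) introduced the Procrustes distance between covariance operators and applied it to phonetic data. Masarotto et al. (2019) identified it with the 2-Wasserstein distance between centred Gaussian measures. It has since become a standard tool for averaging and comparing covariance operators. Its matrix version is the covariance part of the Fréchet inception distance (Heusel et al., 2017).

In finite dimensions the estimation of this distance is well understood. Rippl et al. (2016) derived limit laws for non-singular matrices by the delta method. Tiomoko and Couillet (2019) gave a consistent estimator for well-conditioned matrices whose dimension is a fraction of the sample size. Recently Chen et al. (2026) analysed the bias of the plug-in estimator and obtained sample-optimal estimators for Gaussian vectors, with guarantees that depend on the dimension.

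Much less is known for operators. The plug-in estimator is consistent, because the distance is continuous in trace norm (Masarotto et al., 2019). Minh (2021a,b) obtained dimension-free rates for an entropic regularization and raised the corresponding question for the exact distance. His rate for the latter requires one operator to have finite rank. The limit theorems of Santoro and Panaretos (2023) concern a different object, the barycentre of a sample of operators. To our knowledge two basic questions have remained open. When does the empirical distance between covariance operators satisfy a central limit theorem? And how accurately can the distance be estimated by any method?

We answer both. Our starting point is the approach of Dette, Dierickx and Kutta (2020) to deviations from separability. They consider the error of an implicitly defined optimal approximation, linearize its sequential estimator, and remove the unknown long-run variance by self-normalization (see also Shao, 2010; Dette, Kokot and Volgushev, 2020). The Procrustes distance is also the error of an optimal approximation, namely of one square root by rotations of another. Their linearization, however, uses Fréchet differentiability, which this distance lacks in infinite dimensions. We replace it by an exact identity: the estimation error is a sample mean plus the squared distance between two empirical versions of one and the same operator.

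Let $s_j$ denote the singular values of $A^{1/2}B^{1/2}$. The identity yields an invariance principle and pivotal confidence intervals for dependent, non-Gaussian data whenever $s_j=o(j^{-3/2})$. Since its remainder is non-negative, it also shows that this condition is necessary. The condition is violated in familiar models, for instance by planar random fields with exponential covariance. For Gaussian samples we therefore construct a bias-corrected estimator, which covers such fields, and we prove that its rate is minimax optimal, including the logarithmic factor.

Several of our tools have precedents. The coordinates behind the identity are an infinite dimensional form of balanced realizations (Moore, 1981). The bias correction applies the Marchenko–Pastur equation twice, an idea of Tiomoko and Couillet (2019), for which we prove a dimension-free error bound. Logarithmic gains through approximation theory, and lower bounds through moment matching, are known for other non-smooth functionals (Lepski et al., 1999; Cai and Low, 2011; Wu and Yang, 2016). For covariance spectra, estimation from fewer samples than dimensions was studied by Kong and Valiant (2017).

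Section 2 introduces the distance and its linearization. Section 3 contains the limit theory for the plug-in estimator and its statistical consequences. Section 4 treats the corrected estimator and the minimax rates. Proofs are collected in the Appendix.

## 2 The Wasserstein distance in Hilbert spaces

### 2.1 Covariance operators and their distance

Let $H$ be a real, separable, infinite dimensional Hilbert space. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $u\otimes v$ for the map $h\mapsto\langle v,h\rangle u$. A covariance operator $A$ is a self-adjoint, non-negative, trace-class operator. Its eigenvalues are $\mu_1(A)\ge\mu_2(A)\ge\dots$.

For covariance operators $A,B$ consider the singular value decomposition
$$A^{1/2}B^{1/2}=\sum_j s_j\,u_j\otimes v_j,\qquad s_1\ge s_2\ge\dots\ge0 .$$
Put $T=\operatorname{Tr}A+\operatorname{Tr}B$ and $F=\sum_js_j\le T/2$. Our parameter is the squared distance
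$$M=M[A,B]=T-2F .$$
Its square root is the 2-Wasserstein distance between $\mathcal N(0,A)$ and $\mathcal N(0,B)$, and is therefore a metric (Gelbrich, 1990; Masarotto et al., 2019).

Suppose that $A=L_1L_1^*$ and $B=L_2L_2^*$ for Hilbert–Schmidt operators with a common domain. By polar decomposition, $L_1^*L_2$ has the same positive singular values as $A^{1/2}B^{1/2}$. Hence
$$M[A,B]=\|L_1\|_2^2+\|L_2\|_2^2-2\|L_1^*L_2\|_1\le\|L_1-L_2\|_2^2. \tag{2.1}$$
We also use the standard inequality for singular values of a product,
$$s_{2j-1}\le\sqrt{\mu_j(A)\mu_j(B)}. \tag{2.2}$$

### 2.2 An exact linearization

Let $X$ and $Y$ be centred random elements of $H$ with covariance operators $A$ and $B$. Define their *canonical scores*
$$\xi_j=\frac{\langle X,B^{1/2}v_j\rangle}{s_j},\qquad \eta_j=\frac{\langle Y,A^{1/2}u_j\rangle}{s_j},$$
with $\xi_j=\eta_j=0$ if $s_j=0$. Put $U=(\sqrt{s_j}\,\xi_j)_{j\ge1}$ and $V=(\sqrt{s_j}\,\eta_j)_{j\ge1}$.

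**Lemma 2.1.** *The random elements $U$ and $V$ of $\ell^2$ both have covariance operator $S=\operatorname{diag}(s_1,s_2,\dots)$. Whatever the joint law of $X$ and $Y$, we have $\langle X,Y\rangle=\langle U,V\rangle$ almost surely.*

Now let $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ be centred with covariance operators $A$ and $B$, respectively. Define
$$\hat A_k=\frac1k\sum_{i\le k}X_i\otimes X_i,\qquad \hat B_k=\frac1k\sum_{i\le k}Y_i\otimes Y_i,\qquad \hat M_k=M[\hat A_k,\hat B_k].$$
By (2.1), the estimator can be computed from the matrix $G_k=(\langle X_i,Y_l\rangle)_{i,l\le k}$:
$$k\hat M_k=\sum_{i\le k}\big(\|X_i\|^2+\|Y_i\|^2\big)-2\|G_k\|_1. \tag{2.3}$$
Let $\hat S_k^U$ and $\hat S_k^V$ be the empirical covariance operators of the unobserved $U_i$ and $V_i$. By Lemma 2.1 these samples have the same matrix $G_k$. Applying (2.3) to them and subtracting gives the following result.

**Theorem 2.2.** *The variables $\zeta_i=\|X_i\|^2+\|Y_i\|^2-\|U_i\|^2-\|V_i\|^2-M$ are centred, and almost surely*
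$$\hat M_k-M=\frac1k\sum_{i\le k}\zeta_i+M[\hat S_k^U,\hat S_k^V]. \tag{2.4}$$

The identity requires neither injectivity of $A$ and $B$, nor spectral gaps, nor the existence of a transport map.

## 3 Statistical inference

### 3.1 Functional time series

Let $(X_i,Y_i)_{i\in\mathbb Z}$ be a time series in $H\times H$. Denote by $\rho(k)$ the largest correlation between a square integrable function of $(X_i,Y_i)_{i\le0}$ and one of $(X_i,Y_i)_{i\ge k}$.

**Assumption 3.1.**

1. The series is strictly stationary and centred, with covariance operators $A,B$ and $\mathbb E\|X_0\|^4+\mathbb E\|Y_0\|^4<\infty$.
2. $\varrho:=1+\sum_{k\ge1}\rho(k)<\infty$.
3. $\kappa:=\sup_j(\mathbb E\xi_j^4+\mathbb E\eta_j^4)<\infty$.

Since $\rho(k)\le2\sqrt{\phi(k)}$, the second condition is implied by the $\phi$-mixing condition of Dette, Dierickx and Kutta (2020). The third holds if the linear functionals of $X_0$ and $Y_0$ have bounded kurtosis, and in particular for Gaussian data. The two series may depend on each other. We put
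$$\sigma^2=\sum_{i\in\mathbb Z}\mathbb E\zeta_0\zeta_i,\qquad b_n=\sum_js_j\min(j/n,1).$$

### 3.2 Weak convergence

For $\lambda\in[0,1]$ define the sequential estimator $\hat A_n(\lambda)=n^{-1}\sum_{i\le n\lambda}X_i\otimes X_i$, and likewise $\hat B_n(\lambda)$. Let $\mathbb B$ be a standard Brownian motion.

**Theorem 3.2.** *Suppose that Assumption 3.1 holds.*

*(a) We have $0\le\mathbb E\hat M_n-M\le Cb_n$, where $C$ depends only on $\kappa$ and $\varrho$. Moreover $\mathbb E|\hat M_n-M|=O(n^{-1/2}+b_n)$.*

*(b) If $\sigma>0$ and*
$$s_j=o(j^{-3/2}), \tag{3.1}$$
*then in $D[0,1]$*
$$\big\{\sqrt n\,\big(M[\hat A_n(\lambda),\hat B_n(\lambda)]-\lambda M\big)\big\}_{\lambda\in[0,1]}\xrightarrow{d}\{\sigma\mathbb B(\lambda)\}_{\lambda\in[0,1]}.$$

*(c) Suppose that the two series are independent of each other. If $\sqrt n(\hat M_n-M)$ converges in distribution to a random variable with mean zero, then (3.1) holds.*

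**Example 3.3.** Every covariance operator satisfies $\mu_j(A)=o(1/j)$. By (2.2), condition (3.1) thus holds for *every* $A$ as soon as $\mu_j(B)=O(j^{-2})$. This covers the case where one population is a Brownian motion or an Ornstein–Uhlenbeck process.

In contrast, let $A$ have the kernel $e^{-|s-t|}$ on the unit square. Then $\mu_j(A)\asymp j^{-3/2}$ (Widom, 1963). For independent samples with $B=2A$, the plug-in estimator has no centred limit law at the rate $\sqrt n$.

### 3.3 Pivotal statistics and their consequences

The variance $\sigma^2$ involves the serial dependence of infinitely many unobserved scores, so we avoid estimating it. Let $\nu$ be a probability measure with finite support in $(0,1)$, and define
$$\hat V_n=\Big\{\int\lambda^2\big(\hat M_{\lfloor n\lambda\rfloor}-\hat M_n\big)^2d\nu(\lambda)\Big\}^{1/2},\qquad W=\frac{\mathbb B(1)}{\{\int(\mathbb B(\lambda)-\lambda\mathbb B(1))^2d\nu(\lambda)\}^{1/2}}. \tag{3.2}$$
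The law of $W$ is continuous and symmetric. We denote its $\gamma$-quantile by $q_\gamma$.

**Theorem 3.4.** *Under the assumptions of Theorem 3.2(b), $(\hat M_n-M)/\hat V_n\xrightarrow{d}W$. Consequently:*

*(a) The interval with endpoints $\hat M_n\pm q_{1-\gamma/2}\hat V_n$ has asymptotic coverage $1-\gamma$.*

*(b) The test that rejects $H_0:M\ge\Delta$ when $\hat M_n+q_{1-\gamma}\hat V_n<\Delta$ has limiting rejection probability $0$, $\gamma$ or $1$, according as $M>\Delta$, $M=\Delta$ or $M<\Delta$.*

Part (b) allows one to conclude, with a controlled error probability, that two covariance operators are close.

## 4 Finite sample properties

Throughout this section, $X_1,\dots,X_n\sim\mathcal N(0,A)$ and $Y_1,\dots,Y_n\sim\mathcal N(0,B)$ are all independent, and $n\ge3$. Then $\zeta_1$ is a centred Gaussian quadratic form with variance
$$\sigma^2=2\|A-(A^{1/2}BA^{1/2})^{1/2}\|_2^2+2\|B-(B^{1/2}AB^{1/2})^{1/2}\|_2^2 .$$
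If $\sigma=0$, taking traces gives $M=0$. Hence $\sigma>0$ exactly when $A\ne B$.

### 4.1 A bias-corrected estimator

Let $\hat s_j$ be the singular values of $G_n/n$. For $x>0$ put
$$N(x)=\sum_j\frac{s_j^2}{s_j^2+x^2},\qquad\hat N(x)=\sum_j\frac{\hat s_j^2}{\hat s_j^2+x^2},\qquad\text{so that}\qquad F=\frac2\pi\int_0^\infty N(x)\,dx .$$
We estimate $N(x)$ where it is small compared with $n$, and extrapolate the rest of the integral.

For the first step consider the map
$$\Psi_x(u)=\min\{\hat N(x(1-u/n)),\,n/5\},\qquad u\in[0,n/5].$$
Since $|y\hat N'(y)|\le2\hat N(y)$, it has Lipschitz constant at most $1/2$. Let $\tilde N(x)$ be its unique fixed point. The map is non-decreasing in $u$, and it is continuous and non-increasing in $x$. Hence $\tilde N$ is continuous and non-increasing. Also $\tilde N(x)\le\hat N(4x/5)$.

For the second step let $m=\lceil(\log n)/64\rceil$ and $y_l=1+l/m$ for $l=1,\dots,m$. Define
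$$g(y)=\cosh\Big(\sum_{l=1}^m\log\frac{y_l+y}{y_l-y}\Big),\qquad w_l=\frac{4y_l^2}{\pi}\prod_{k\ne l}\frac{y_k+y_l}{y_k-y_l}\int_0^1\frac{dy}{(y_l^2-y^2)g(y)} .$$
With $\hat h=\inf\{x>0:\tilde N(x)\le n/10\}$ and $\hat T=\operatorname{Tr}\hat A_n+\operatorname{Tr}\hat B_n$, our estimator is
$$\tilde M_n=\hat T-2\tilde F,\qquad\tilde F=\frac2\pi\int_{\hat h}^\infty\tilde N(x)\,dx+\hat h\sum_{l=1}^mw_l\tilde N(\hat hy_l).$$
The last term is zero if $\hat h=0$. No knowledge of $A$ and $B$ enters the construction.

**Theorem 4.1.** *Let $h_n=\inf\{x>0:N(x)\le n/20\}$ and $\beta_n=\sum_j\min(s_j,h_n/\log n)$. There is a universal constant $C$ such that, for all covariance operators $A,B$ and all $n\ge 3$,*
$$\mathbb E|\tilde M_n-M|\le C\big(T/\sqrt n+\beta_n\big).$$

### 4.2 Optimality

Let $a=(a_j)$ be a positive, non-increasing sequence such that, for some $\Lambda\ge1$ and $1<\alpha\le\alpha'$,
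$$\Lambda^{-1}(k/j)^{\alpha}\le a_j/a_k\le\Lambda(k/j)^{\alpha'}\qquad(j\le k). \tag{4.1}$$
We consider the classes
$$\mathcal P_1(a)=\Big\{(A,B):s_j\le a_j\text{ for all }j,\ T\le2\sum_ja_j\Big\},$$
$$\mathcal P_2(a)=\{(A,B):\mu_j(A)\le a_j,\ \mu_j(B)\le a_j\text{ for all }j\}.$$
By (2.2), $\mathcal P_2(a)\subset\mathcal P_1(2^{\alpha'}\Lambda a)$. For $p=1,2$ put
$$r_n^{(p)}=\sum_j\min\Big(a_j,\frac{a_n}{(\log n)^p}\Big).$$

**Theorem 4.2.** *There are constants $c,C>0$, depending only on $a$, such that the following holds for $p=1,2$ and all sufficiently large $n$.*

*(a) $\sup_{\mathcal P_p(a)}\mathbb E|\tilde M_n-M|\le C(n^{-1/2}+r_n^{(1)})$.*

*(b) Every estimator $\bar M_n$ satisfies $\sup_{\mathcal P_p(a)}\mathbb P\{|\bar M_n-M|\ge c(n^{-1/2}+r_n^{(p)})\}\ge1/4$.*

*(c) The plug-in estimator satisfies $\sup_{\mathcal P_p(a)}\mathbb E|\hat M_n-M|\ge c\,na_n$.*

*In particular, the minimax risk over $\mathcal P_1(a)$ is of exact order $n^{-1/2}+r_n^{(1)}$.*

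Self-normalization applies to the corrected estimator as well. Define $\tilde V_n$ by (3.2), with $\tilde M_k$ in place of $\hat M_k$.

**Theorem 4.3.** *Suppose that $r_n^{(1)}=o(n^{-1/2})$, and let $\sigma_0>0$. Then*
$$\sqrt n(\tilde M_n-M)/\sigma\xrightarrow{d}\mathcal N(0,1)\qquad\text{and}\qquad(\tilde M_n-M)/\tilde V_n\xrightarrow{d}W,$$
*uniformly over all pairs in $\mathcal P_1(a)\cup\mathcal P_2(a)$ with $\sigma\ge\sigma_0$.*

For $a_j\asymp j^{-\alpha}$ we have $r_n^{(p)}\asymp n^{1-\alpha}(\log n)^{p(1/\alpha-1)}$, which gives the following statement.

**Corollary 4.4.** *Let $a_j=Lj^{-\alpha}$ with $L>0$ and $\alpha>1$. The minimax risk over $\mathcal P_1(a)$ is of order*
$$n^{-1/2}+n^{1-\alpha}(\log n)^{1/\alpha-1}.$$
*Over either class, uniformly root-$n$ consistent estimation is possible if and only if $\alpha\ge3/2$. In that case the interval with endpoints $\tilde M_n\pm q_{1-\gamma/2}\tilde V_n$ has asymptotic coverage $1-\gamma$ for every pair $A\ne B$ in the class.*

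This includes the Gaussian random fields of Example 3.3.

**Remark 4.5.** The results have three limitations.

1. The corrected estimator is analysed only for independent Gaussian samples. Its constants are chosen for ease of proof, and the logarithmic gain is an asymptotic statement.
2. Over $\mathcal P_2(a)$ with $\alpha<3/2$, our upper and lower bounds differ by a power of $\log n$.
3. If $A=B$, then $\zeta_i=0$ and Theorem 3.2(a) gives $\hat M_n=O_{\mathbb P}(b_n)$. We do not derive a limit law in this degenerate case.

## Appendix A: Proofs and technical details

The positive constants $c,C$ may change from line to line. We write $\|Z\|_{L^2}=(\mathbb EZ^2)^{1/2}$.

### A.1 Proof of Lemma 2.1

Since $\mathbb E\langle X,h\rangle^2=\|A^{1/2}h\|^2$, the rule $\xi(A^{1/2}h)=\langle X,h\rangle$ defines a linear isometry from the range of $A^{1/2}$ into $L^2(\mathbb P)$. Extend it by continuity, and by zero on the orthogonal complement. Define $\eta(\cdot)$ from $Y$ and $B$ in the same way.

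If $s_j>0$, then $u_j=A^{1/2}B^{1/2}v_j/s_j$, so $\xi_j=\xi(u_j)$. Similarly $\eta_j=\eta(v_j)$. Each of these two families of scores is therefore orthonormal, which proves the first claim.

Let $Z$ be a bounded random variable. There is a bounded operator $L$ with $\mathbb E[Z\xi(u)\eta(v)]=\langle Lu,v\rangle$ for all $u,v$. For an orthonormal basis $(e_k)$ of $H$,
$$\mathbb E[Z\langle X,Y\rangle]=\sum_k\langle LA^{1/2}e_k,B^{1/2}e_k\rangle=\operatorname{Tr}[LA^{1/2}B^{1/2}]=\sum_js_j\langle Lu_j,v_j\rangle=\mathbb E[Z\langle U,V\rangle].$$
Sums and expectations may be interchanged because $\sum_k\|A^{1/2}e_k\|\|B^{1/2}e_k\|$ and $\sum_js_j$ are finite. As $Z$ is arbitrary, the second claim follows. $\square$

### A.2 Proof of Theorems 3.2 and 3.4

The following inequality is known in quantum information, where its right side is called the Bures $\chi^2$-divergence (see Bădescu et al., 2019). We include a proof.

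**Lemma A.1.** *Let $D=\operatorname{diag}(s_1,\dots,s_d)$ be positive definite and $D+\Delta$ positive semidefinite. Then $M[D+\Delta,D]\le2\sum_{j,l}\Delta_{jl}^2/(s_j+s_l)$.*

*Proof.* The positive semidefinite matrix $\Phi=D^{-1/2}(D^{1/2}(D+\Delta)D^{1/2})^{1/2}D^{-1/2}$ satisfies $\Phi D\Phi=D+\Delta$. By (2.1), the left side is at most $e:=\operatorname{Tr}[(\Phi-I)^2D]$. For $Z=(\Phi-I)(\Phi+I)^{-1}$ we have
$$\operatorname{Tr}[Z\Delta]=\operatorname{Tr}[Z(\Phi^2-I)D]=e,\qquad\sum_{j,l}Z_{jl}^2\frac{s_j+s_l}2=\operatorname{Tr}[Z^2D]\le e .$$
The Cauchy–Schwarz inequality gives $e^2\le e\cdot2\sum_{j,l}\Delta_{jl}^2/(s_j+s_l)$. $\square$

**Two facts on partial sums.** Let $Z_i=f(X_i,Y_i)$ be centred and square integrable. First,
$$\mathbb E\max_{k\le n}\Big(\sum_{i\le k}Z_i\Big)^2\le4\varrho^2n\,\mathbb EZ_0^2. \tag{A.1}$$
To see this, let $(\mathcal F_i)$ be the natural filtration and write $Z_i=\sum_{r\ge0}(\mathbb E[Z_i|\mathcal F_{i-r}]-\mathbb E[Z_i|\mathcal F_{i-r-1}])$. For fixed $r$ the summands are martingale differences in $i$, of norm at most $\rho(r)\|Z_0\|_{L^2}$, where $\rho(0)=1$. Apply Doob's inequality and sum over $r$.

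Second, since $\sum_k\rho(k)<\infty$, the process $n^{-1/2}\sum_{i\le n\lambda}Z_i$ converges in $D[0,1]$ to a Brownian motion with variance $\sum_{i\in\mathbb Z}\mathbb EZ_0Z_i$, provided this number is positive (Billingsley, 1999, Section 19). If it vanishes, then $n^{-1/2}\sum_{i\le n}Z_i\to0$ in $L^2$. This applies to $\zeta_i$, because Minkowski's inequality gives $\mathbb E\|U_0\|^4\le\kappa F^2$, and likewise for $V_0$.

**The remainder.** Put $R_k=kM[\hat S_k^U,\hat S_k^V]\ge0$ and $\tau_K=\sum_{j>K}s_j$. We claim that
$$\mathbb E\max_{n/2<k\le n}R_k\le Cnb_n. \tag{A.2}$$
By the triangle inequality it suffices to bound $kM[\hat S,S]$ for $\hat S=\hat S^U_k$, the case of $\hat S_k^V$ being identical.

Let $P$ project onto the coordinates in $\mathcal J=\{j\le n:s_j>0\}$. By (2.1),
$$M[\hat S,P\hat SP]\le\|(I-P)\hat S^{1/2}\|_2^2=\sum_{j>n}\hat S_{jj},\qquad M[PSP,S]\le\tau_n .$$
Bounding $M[P\hat SP,PSP]$ by Lemma A.1, we obtain for $n/2<k\le n$
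$$\frac k3M[\hat S,S]\le\sum_{i\le n}\sum_{j>n}s_j\xi_{ij}^2+n\tau_n+\frac4n\sum_{j,l\in\mathcal J}\frac{s_js_l}{s_j+s_l}\Big(\sum_{i\le k}(\xi_{ij}\xi_{il}-\delta_{jl})\Big)^2 ,$$
where $\xi_{ij}$ is the $j$th score of $X_i$. By (A.1), the expected maximum of the right side is at most $2n\tau_n+16\varrho^2\kappa\sum_{j,l\le n}\min(s_j,s_l)$. The last sum equals $\sum_{j\le n}(2j-1)s_j$, which proves (A.2).

**Parts (a) and (b).** Part (a) follows from (2.4), (A.1) and (A.2).

Under (3.1) we have $nb_n=o(\sqrt n)$. Summing (A.2) over dyadic blocks gives $\mathbb E\max_{k\le n}R_k=o(\sqrt n)$. By homogeneity, $M[\hat A_n(\lambda),\hat B_n(\lambda)]=(k/n)\hat M_k$ for $k=\lfloor n\lambda\rfloor$. By (2.4), the process in (b) therefore differs from $n^{-1/2}\sum_{i\le n\lambda}\zeta_i$ by $o_{\mathbb P}(1)$, uniformly in $\lambda$. This proves (b).

**Part (c).** Put $L_n=n^{-1/2}\sum_{i\le n}\zeta_i$. Since $R_n\ge0$, the limit law of $L_n+R_n/\sqrt n$ stochastically dominates $\mathcal N(0,\sigma^2)$. The two laws have the same mean, so they coincide. Hence
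$$\mathbb E[\arctan(L_n+R_n/\sqrt n)-\arctan L_n]\to0 .$$
The integrand is non-negative and $L_n$ is tight. It follows that $R_n/\sqrt n\to0$ in probability.

Suppose that (3.1) fails. Then all $s_j$ are positive, and we claim that
$$\tau_K^3/s_{K+1}\ge c\quad\text{for some }c>0\text{ and infinitely many }K. \tag{A.3}$$
Otherwise, convexity gives $\tau_{K+1}^{-2}-\tau_K^{-2}\ge2s_{K+1}\tau_K^{-3}\to\infty$, so that $K\tau_K^2\to0$. Since $Ks_{2K}\le\tau_K$, this would imply (3.1).

Take $K$ as in (A.3) and $n=\lfloor\tau_K/(16s_{K+1})\rfloor$. Since $\tau_K\to0$, we have $n\to\infty$, and eventually $n\tau_K^2\ge c/32$. Split $U_i=U_i'+U_i''$ into the coordinates $j\le K$ and $j>K$, and split $V_i$ likewise. Accordingly $G_n=G'+G''$. We have $2\|G'\|_1\le\sum_{i\le n}(\|U_i'\|^2+\|V_i'\|^2)$ and $\|G''\|_1\le\sqrt n\|G''\|_2$. Therefore
$$R_n\ge\sum_{i\le n}\big(\|U_i''\|^2+\|V_i''\|^2\big)-2\sqrt n\,\|G''\|_2 .$$
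The sum has mean $2n\tau_K$ and, by (A.1), variance at most $Cn\tau_K^2$. By independence of the two series,
$$\mathbb E\|G''\|_2^2=n^2\sum_{j>K}s_j^2\le n^2s_{K+1}\tau_K\le n\tau_K^2/16 .$$
By Markov's inequality, $2\sqrt n\|G''\|_2\le n\tau_K$ with probability at least $1/2$. Hence $R_n/\sqrt n\ge\sqrt n\,\tau_K/2\ge\sqrt{c/128}$ with probability at least $1/2-o(1)$. This is a contradiction.

**Theorem 3.4.** By part (b), $\sqrt n(\hat M_{\lfloor n\lambda\rfloor}-M)$ converges to $\sigma\mathbb B(\lambda)/\lambda$, jointly for $\lambda=1$ and all $\lambda$ in the support of $\nu$. The denominator of $W$ is almost surely positive, so the continuous mapping theorem gives the limit $W$. Both consequences follow, using $\hat V_n=O_{\mathbb P}(n^{-1/2})$ when $M\ne\Delta$. $\square$

### A.3 Proof of Theorem 4.1

Put $N^c=\min(N,n/5)$. The proof of the first lemma starts from the leave-one-out identity of Silverstein and Bai (1995).

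**Lemma A.2.** *For every $x>0$, $\|\tilde N(x)-N^c(x)\|_{L^2}\le48N^c(x)/\sqrt n$.*

*Proof.* For a covariance operator $\Sigma$ write $D_\Sigma(t)=\operatorname{Tr}[\Sigma(\Sigma+t)^{-1}]$. Let $\hat\Sigma$ be the empirical covariance operator of $n$ independent draws from $\mathcal N(0,\Sigma)$. We first show that, for $t>0$, $u\in[0,n/5]$ and $\vartheta=1-u/n$,
$$\|D_{\hat\Sigma}(\vartheta t)-u\|_{L^2}\le|D_\Sigma(t)-u|+4D_\Sigma(t)/\sqrt n. \tag{A.4}$$

Let $\mu_j$ be the eigenvalues of $\Sigma$. The positive eigenvalues of $\hat\Sigma$ are those of the Gram matrix $\Gamma=n^{-1}\sum_j\mu_jg_jg_j^\top$, where the $g_j\in\mathbb R^n$ are independent standard Gaussian vectors. Let $Q=\vartheta t(\Gamma+\vartheta t)^{-1}$, and let $Q_j$ be the same matrix with the $j$th summand of $\Gamma$ removed. Put
$$\hat D=D_{\hat\Sigma}(\vartheta t),\qquad z=\frac{\operatorname{Tr}Q}n=1-\frac{\hat D}n,\qquad z_j=\frac{g_j^\top Q_jg_j}n,\qquad f_j(y)=\frac{\mu_jy}{\vartheta t+\mu_jy}.$$
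The Sherman–Morrison formula gives $\hat D=\sum_jf_j(z_j)$ and $|\operatorname{Tr}Q-\operatorname{Tr}Q_j|\le1$. Since $0\le Q_j\le I$, the conditional variance of $z_j$ given $Q_j$ is at most $2/n$. Thus $\varepsilon_j=|z_j-z|$ satisfies $\|\varepsilon_j\|_{L^2}\le3/\sqrt n$.

Each $f_j$ is non-decreasing and concave with $f_j(0)=0$, and $\sum_jf_j(\vartheta)=D_\Sigma(t)$. If $\hat D\ge u$, then $z\le\vartheta$ and so $f_j(z_j)\le f_j(\vartheta)(1+\varepsilon_j/\vartheta)$. If $\hat D\le u$, then $z\ge\vartheta$ and so $f_j(z_j)\ge f_j(\vartheta)(1-\varepsilon_j/\vartheta)$. In both cases
$$|\hat D-u|\le|D_\Sigma(t)-u|+\vartheta^{-1}\sum_jf_j(\vartheta)\varepsilon_j .$$
Minkowski's inequality gives (A.4).

Now suppose that $u=N(x)\le n/5$. Apply (A.4) to the sample $A^{1/2}Y_i$ with $t=x^2$. It shows that $D_1=D_{A^{1/2}\hat B_nA^{1/2}}(\vartheta x^2)$ satisfies $\|D_1-u\|_{L^2}\le4u/\sqrt n$.

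Next, conditionally on the $Y_i$, apply (A.4) to the sample $\hat B_n^{1/2}X_i$ with $t=\vartheta x^2$. In this application $D_\Sigma(t)=D_1$ and $D_{\hat\Sigma}(\vartheta t)=\hat N(\vartheta x)$. Hence
$$\|\hat N(\vartheta x)-u\|_{L^2}\le\|D_1-u\|_{L^2}+4\|D_1\|_{L^2}/\sqrt n\le24u/\sqrt n .$$
By the contraction property, $|\tilde N(x)-u|\le2|\Psi_x(u)-u|\le2|\hat N(\vartheta x)-u|$. This proves the claim when $N(x)\le n/5$.

If $N(x)>n/5$, choose $x'>x$ with $N(x')=n/5$ and use $\tilde N(x')\le\tilde N(x)\le n/5$. $\square$

The second lemma uses a Chebyshev–Markov rational function; compare Newman (1964).

**Lemma A.3.** *We have $\sum_l|w_l|\le e^{4m}$. For all $s\ge0$ and $h>0$,*
$$\Big|\frac2\pi\int_0^h\frac{s^2}{s^2+x^2}\,dx-h\sum_lw_l\frac{s^2}{s^2+h^2y_l^2}\Big|\le\min(s,h/m).$$

*Proof.* By scaling we may take $h=1$. The function
$$g(y)=\frac12\Big(\prod_l\frac{y_l+y}{y_l-y}+\prod_l\frac{y_l-y}{y_l+y}\Big)$$
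is rational and even. Hence $g(y)=r(-y^2)$ for a rational function $r$, which is bounded at infinity. The poles of $r$ are simple and lie at $-y_l^2$. The residues are $2y_l^2\pi_l$, where $\pi_l=\prod_{k\ne l}(y_k+y_l)/(y_k-y_l)$.

For imaginary $y$ all factors have modulus one, so $|r|\le1$ on $[0,\infty)$. For $y\in(0,1]$ we have $\log\frac{y_l+y}{y_l-y}\ge2y/y_l\ge y$, so $g(y)\ge\cosh(my)$.

For $y\in(0,1]$, a partial fraction expansion in $t$ gives
$$\frac{1-r(t)/g(y)}{t+y^2}=\sum_l\frac{c_l(y)}{t+y_l^2},\qquad c_l(y)=\frac{2y_l^2\pi_l}{(y_l^2-y^2)g(y)},$$
because the singularity at $t=-y^2$ is removable. Note that $w_l=\frac2\pi\int_0^1c_l(y)\,dy$. Put $t=s^2$, multiply by $s^2$ and integrate over $y$. The error in the lemma is then at most
$$\frac2\pi\int_0^\infty\frac{s^2}{s^2+y^2}\,\frac{dy}{\cosh(my)}\le\min(s,1/m).$$

Finally, $|\pi_l|\le(4m)^{m-1}/((l-1)!(m-l)!)\le8^{m-1}e^m$ and $y_l^2-y^2\ge2/m$. Therefore $\sum_l|w_l|\le m^2(8e)^m\le e^{4m}$. $\square$

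**A crude bound.** We have $\sum_j\hat s_j\le\hat T/2$ and $x\hat N(x)\le\sum_j\hat s_j$. Together with $\tilde N(x)\le\hat N(4x/5)$ and $e^{4m}\le e^4n^{1/16}$, this gives
$$|\tilde F|\le Cn^{1/16}\,\hat T. \tag{A.5}$$
Also $\|\hat T-T\|_{L^2}\le T\sqrt{2/n}$. These bounds prove the theorem for bounded $n$, so we may assume that $2n^{7/8}\le n/20$.

**A uniform event.** Let $\Omega_n=\{\sup_x|\tilde N(x)-N^c(x)|\le2n^{7/8}\}$. Divide $(0,\infty)$ into $O(n^{1/8})$ intervals, on each of which $N^c$ decreases by at most $n^{7/8}$. By monotonicity, $\Omega_n$ holds if the error is at most $n^{7/8}$ at every endpoint, where we take limits at $0$ and $\infty$. Lemma A.2 and Chebyshev's inequality give $\mathbb P(\Omega_n^c)\le Cn^{-5/8}$. By (A.5),
$$\mathbb E\big[|\tilde F-F|\,1_{\Omega_n^c}\big]\le Cn^{1/16}\big(T\,\mathbb P(\Omega_n^c)+\|\hat T-T\|_{L^2}\mathbb P(\Omega_n^c)^{1/2}\big)\le CTn^{-9/16}. \tag{A.6}$$

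**The error on $\Omega_n$.** We show that on $\Omega_n$
$$\Big|\tilde F-F-\frac2\pi\int_0^\infty(\tilde N-N^c)\,dx\Big|\le C\beta_n. \tag{A.7}$$
For $x>\hat h$ we have $N^c(x)\le3n/20$, and hence $N(x)=N^c(x)$. If $\hat h=0$, the left side of (A.7) therefore vanishes.

If $\hat h>0$, then $\tilde N(\hat h)=n/10$. Thus $N(\hat h)\ge n/20$ and $\hat h\le h_n$. Put $\hat\beta=\sum_j\min(s_j,\hat h/m)$, so that $\hat\beta\le64\beta_n$. Summing Lemma A.3 over $s=s_j$ bounds the left side of (A.7) by
$$\hat\beta+\hat h\sum_l|w_l|\,|\tilde N-N^c|(\hat hy_l)+\int_0^{\hat h}|\tilde N-N^c|\,dx\le\hat\beta+2\hat hn^{7/8}(e^{4m}+1).$$
Moreover
$$n\hat h/20\le\hat hN(\hat h)\le\sum_j\min(s_j,\hat h)\le m\hat\beta .$$
Since $me^{4m}n^{-1/8}$ is bounded, (A.7) follows.

By Lemma A.2, $\mathbb E\int_0^\infty|\tilde N-N^c|\,dx\le CF/\sqrt n$. Combining this with (A.6), (A.7) and the bound on $\hat T-T$ completes the proof. $\square$

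### A.4 Proof of Theorem 4.2

**Part (a).** It suffices to treat $p=1$. With $k=\lfloor n/40\rfloor$, condition (4.1) gives
$$N(x)\le k+x^{-2}\sum_{j>k}a_j^2\le n/40+Cna_n^2/x^2 .$$
Hence $h_n\le Ca_n$ and $\beta_n\le Cr_n^{(1)}$. Now apply Theorem 4.1.

**Part (c).** Let $A=B$ be $a_{4n}$ times a projection of rank $4n$. This pair lies in both classes, and $M=0$. We have $\|G_n\|_1\le\sqrt n\|G_n\|_2$ and $\mathbb E\|G_n\|_2^2=4n^3a_{4n}^2$. By (2.3), $\mathbb E\hat M_n\ge8na_{4n}-4na_{4n}\ge cna_n$.

**Part (b).** It suffices to prove the bound separately for the two terms of the rate.

For the term $n^{-1/2}$, take $B=0$ and $A=\theta\,e\otimes e$ with a unit vector $e$, so that $M=\theta$. For a small constant $c$, the samples under $\theta=a_1$ and $\theta=a_1(1-c/\sqrt n)$ have total variation distance at most $1/2$, by Pinsker's inequality. The two-point method gives the claim.

For the term $r_n^{(p)}$ we construct two priors. In the rest of this proof put
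$$m=\lceil4\log_2n\rceil,\qquad\delta=a_n/m^p,\qquad J=\max\{j:a_j\ge\delta\}.$$
Condition (4.1) yields $n\le J\le\Lambda nm^2$ and $\sum_{j>J}a_j\le CJ\delta$. Hence $r_n^{(p)}\le CJ\delta$. It also yields
$$a_k\ge ca_n\quad(k\le8n),\qquad a_k\ge c\,\delta J/k\quad(k\le5J). \tag{A.8}$$

*Step 1: two laws with equal moments.* The probability density $f(t)=\frac3{2\pi}(\sin t/t)^4$ has a non-negative Fourier transform which vanishes outside $(-4,4)$. Put $\psi(t)=f(t)\cos6t$. Its Fourier transform $\hat\psi$ is non-negative, is not identically zero, and vanishes on $[-2,2]$. In particular $f\pm\psi$ are probability densities.

Let $\Pi_\pm$ be the law of $x=\sin^2(t/m)$ when $t$ has density $f\pm\psi$. For $k\le m$, the function $x^k$ is a trigonometric polynomial in $t$ with frequencies in $[-2,2]$. Hence $\Pi_+$ and $\Pi_-$ have the same first $m$ moments. Since $f$ has a finite second moment, $\mathbb E_\pm x\le C/m^2$.

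By dominated convergence and the formula $|t|=\pi^{-1}\int(1-\cos\omega t)\omega^{-2}d\omega$,
$$m(\mathbb E_+\sqrt x-\mathbb E_-\sqrt x)\to2\int|t|\psi(t)\,dt=-\frac2\pi\int\frac{\hat\psi(\omega)}{\omega^2}\,d\omega<0. \tag{A.9}$$

*Step 2: the priors.* We work in a subspace of dimension $4n+J\le5J$. Draw $x_1,\dots,x_J$ independently from $\Pi_\pm$, and draw an independent Haar orthogonal matrix $O$. For a small constant $\epsilon>0$ put
$$\Sigma=O\operatorname{diag}(I_{4n},x_1,\dots,x_J)O^\top,\qquad A=\epsilon a_n\Sigma,\qquad B=\epsilon a_nm^{2-2p}I .$$
By Markov's inequality, $\sum_ix_i\le CJ/m^2$ with probability at least $9/10$. On this event $\mu_k(\Sigma)\le CJ/(km^2)$ for $k>8n$, while always $\mu_k(\Sigma)\le1$. We check that the pair then belongs to $\mathcal P_p(a)$.

If $p=1$, then $s_k=\epsilon a_n\sqrt{\mu_k(\Sigma)}\le\epsilon a_n$. For $8n<k\le5J$ we get $s_k\le C\epsilon\delta\sqrt{J/k}\le C\epsilon\delta J/k$. By (A.8), $s_k\le a_k$ for all $k$ if $\epsilon$ is small. Moreover $T\le10\epsilon mJa_J\le Cmn^{1-\alpha}\to0$.

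If $p=2$, then $\mu_k(A)\le\epsilon a_n$, and $\mu_k(A)\le C\epsilon\delta J/k$ for $k>8n$. Also $\mu_k(B)\le\epsilon\delta\le5\epsilon\delta J/k$ for $k\le5J$. Again (A.8) applies.

*Step 3: separation.* We have
$$M=\epsilon a_n\sum_{i\le J}x_i-2\epsilon m\delta\sum_{i\le J}\sqrt{x_i}+\text{const}.$$
The first sum has the same mean under both priors. By (A.9), the prior means of $M$ thus differ by at least $4c_0J\delta$ for some constant $c_0>0$. Since $\mathbb E_\pm x^2\le\mathbb E_\pm x\le C/m^2$, the prior standard deviations of $M$ are at most $C\sqrt J\,m\delta=o(J\delta)$.

*Step 4: indistinguishability.* The $Y_i$ carry no information about the prior. Under both priors, the law of the matrix with rows $X_i^\top$ is invariant under right multiplication by orthogonal matrices. Its conditional law given the Gram matrix $(\langle X_i,X_l\rangle)_{i,l\le n}$ is therefore the same in both cases. Up to the factor $\epsilon a_n$, the Gram matrix is distributed as
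$$\Gamma_0+\sum_{i\le J}x_ig_ig_i^\top .$$
Here $\Gamma_0$ is a standard Wishart matrix with $4n$ degrees of freedom, the $g_i\in\mathbb R^n$ are standard Gaussian, and all variables are independent.

Change the laws of the $x_i$ from $\Pi_+$ to $\Pi_-$ one at a time. The total variation distance between the two mixtures is then at most $J$ times the distance between the laws of $\Gamma_0+xg_1g_1^\top$ under $x\sim\Pi_+$ and $x\sim\Pi_-$.

The latter matrix is distributed as the Gram matrix of $n$ draws from $\mathcal N(0,I_d-\theta vv^\top)$. Here $d=4n+1$, $\theta=1-x$ lies in $[0,1)$ almost surely, and $v$ is uniform on the unit sphere. This is a rank-one spiked model of the kind studied by Onatski et al. (2013). Let $\mathcal L_{\theta,v}$ be the likelihood ratio of such a sample with respect to $\mathcal N(0,I_d)^{\otimes n}$. A Gaussian integral gives
$$\mathbb E_0[\mathcal L_{\theta,v}\mathcal L_{\theta',v'}]=(1-\theta\theta'\langle v,v'\rangle^2)^{-n/2}.$$
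With $(\cdot)_k$ denoting the rising factorial, independent uniform directions satisfy $\mathbb E\langle v,v'\rangle^{2k}=(1/2)_k/(d/2)_k$. The two mixture likelihood ratios $\mathcal L_\pm$ therefore satisfy
$$\mathbb E_0(\mathcal L_+-\mathcal L_-)^2=\sum_{k\ge0}\frac{(n/2)_k(1/2)_k}{(d/2)_k\,k!}\big(\mathbb E_+\theta^k-\mathbb E_-\theta^k\big)^2\le\sum_{k>m}\frac{(n/2)_k}{(d/2)_k}.$$
The terms of the last sum are the moments of $Z\sim\operatorname{Beta}(n/2,(d-n)/2)$. For $m\le n$ this sum is
$$\mathbb E\frac{Z^{m+1}}{1-Z}=\frac{d+2m}{d-n-2}\prod_{i=0}^m\frac{n+2i}{d+2i}\le2^{1-m}.$$
The total variation distance between the two mixtures of Step 2 is thus at most $J2^{-m/2}\le Jn^{-2}\to0$.

*Step 5: conclusion.* Given an estimator $\bar M_n$, decide for the prior whose mean of $M$ is closer to $\bar M_n$. By Step 4, the two error probabilities sum to at least $1-o(1)$. By Steps 2 and 3, each is at most
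$$\sup_{\mathcal P_p(a)}\mathbb P\{|\bar M_n-M|\ge c_0J\delta\}+1/10+o(1).$$
The supremum is therefore at least $2/5-o(1)$. Since $r_n^{(p)}\le CJ\delta$, this proves (b). $\square$

### A.5 Proof of Theorem 4.3

It suffices to treat $\mathcal P_1(a)$. Let $(A,B)$ vary arbitrarily with $n$ in this class. For $s_j>0$ put $Z_j=n^{-1}\sum_{i\le n}(\xi_{ij}^2+\eta_{ij}^2-2)$, and define
$$L(x)=\sum_j\frac{x^2s_j^2}{(s_j^2+x^2)^2}Z_j,\qquad e_n(x)=\sqrt n\,\big(\tilde N(x)-N^c(x)-L(x)\big).$$
Then $\frac2\pi\int_0^\infty L(x)\,dx=\frac12\sum_js_jZ_j$. Lemma A.2 and $\|Z_j\|_{L^2}=2/\sqrt n$ give
$$\|e_n(x)\|_{L^2}\le50\sum_j\frac{a_j^2}{a_j^2+x^2}, \tag{A.10}$$
and the right side is integrable over $(0,\infty)$.

We show that $e_n(x)\to0$ in probability for each fixed $x>0$. The traces are bounded on the class. Hence $N^c(x)=N(x)$ for large $n$, and $\tilde N(x)\le\hat N(4x/5)\le\hat T/x=O_{\mathbb P}(1)$. The fixed point equation then gives $\tilde N(x)=\hat N(x)+O_{\mathbb P}(1/n)$.

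Put $\Delta_U=\hat S_n^U-S$ and $\Delta_V=\hat S_n^V-S$. Both have expected squared Hilbert–Schmidt norm at most $3F^2/n$. Let
$$E=\hat S_n^U\hat S_n^V-S^2=\Delta_US+S\Delta_V+\Delta_U\Delta_V,$$
and put $Q=(S^2+x^2)^{-1}$ and $\hat Q=(S^2+E+x^2)^{-1}$. With probability tending to one, $\hat Q$ has operator norm at most $2/x^2$. By Lemma 2.1, the non-zero eigenvalues of $\hat S_n^U\hat S_n^V$ are the non-zero $\hat s_j^2$. The resolvent identity yields
$$\begin{aligned}\hat N(x)-N(x)&=x^2\operatorname{Tr}[QEQ-QE\hat QEQ]\\&=x^2\operatorname{Tr}[Q^2(\Delta_US+S\Delta_V)]+O_{\mathbb P}(1/n)=L(x)+O_{\mathbb P}(1/n).\end{aligned}$$
Thus $e_n(x)\to0$ in probability. By (A.10) the convergence also holds in $L^1$, and dominated convergence gives $\mathbb E\int_0^\infty|e_n(x)|\,dx\to0$.

We now use (A.7), together with $\mathbb P(\Omega_n^c)\to0$ and $\beta_n\le Cr_n^{(1)}=o(n^{-1/2})$. This gives
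$$\tilde M_n-M=\hat T-T-\sum_js_jZ_j+o_{\mathbb P}(n^{-1/2})=\frac1n\sum_{i\le n}\zeta_i+o_{\mathbb P}(n^{-1/2}).$$
The sequence of pairs was arbitrary, so the expansion is uniform over the class. It therefore also holds with $\lfloor n\lambda\rfloor$ in place of $n$.

The $\zeta_i$ are independent centred Gaussian quadratic forms, so $\mathbb E\zeta_i^4\le15\sigma^4$. Along any sequence of pairs with $\sigma\ge\sigma_0$, Lyapunov's theorem gives
$$\sqrt n(\tilde M_{\lfloor n\lambda\rfloor}-M)/\sigma\xrightarrow{d}\mathbb B(\lambda)/\lambda,$$
jointly for $\lambda=1$ and all $\lambda$ in the support of $\nu$. The continuous mapping theorem completes the proof. $\square$
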